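\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\DD}[1]{\frac{\mathrm{d}^2}{\mathrm{d}{#1}^2}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Ent}{\mathcal{E}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Optimal spectral inequalities on the semi-axis]{Optimal spectral inequalities and a trace formula for Schr\"odinger operators on the semi-axis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the smallest $L^2$ norm that a potential on the semi-axis can have when the boundary condition, the negative eigenvalues of $-\DD{x}+V$ and the boundary values of the normalised eigenfunctions are prescribed. There is exactly one minimiser. The resulting Lieb--Thirring inequality strengthens a bound of L.~Schimmer [J.~Spectr.~Theory \textbf{13}, 47--62 (2023)] and dispenses with the assumption $V\in L^1(\R_+)$. It follows from a trace formula whose remainder is a relative entropy. This formula holds for all square-integrable matrix-valued potentials and all self-adjoint boundary conditions, and it characterises their spectral measures. We also give bounds for all exponents $\gamma\ge\frac12$.
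\end{abstract}

\maketitle

\section{Introduction}

In one dimension, the inequality of Lieb and Thirring \cite{LT} bounds the negative eigenvalues $\lambda_1\le\lambda_2\le\dots<0$ of $-\DD{x}+V$ on $L^2(\R)$ by
\begin{align}
\sum_{j\ge1}|\lambda_j|^\gamma\le L_{\gamma,1}\int_\R V(x)_-^{\gamma+\frac12}\dd x\,,
\label{eq:LT}
\end{align}
where $a_\pm=(|a|\pm a)/2$. It holds for all $\gamma\ge\frac12$, the endpoint being due to Weidl \cite{Weidl}. For $\gamma\ge\frac32$ the sharp constant has the semiclassical value \cite{LT,AL}. For $\frac12\le\gamma\le\frac32$ it is
\begin{align}
L_{\gamma,1}=\frac{r^r}{(1+r)^{1+r}\,b_\gamma}\,,\qquad r=\gamma-\frac12\,,\qquad b_\gamma=\int_{-1}^1(1-s^2)^r\dd s\,.
\label{eq:L}
\end{align}
This was proved in \cite{HLT} for $\gamma=\frac12$, and in the recent preprints \cite{RS} for $\gamma=1$ and \cite{OAI} for $\frac12<\gamma<\frac32$.

The value $L_{\frac32,1}=\frac3{16}$ was obtained in \cite{GGKM} from a trace formula \cite{ZF} in which the continuous spectrum contributes a non-negative term. Laptev and Weidl \cite{LW} showed that
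\begin{align}
\sum_{j\ge1}|\lambda_j|^{\frac32}\le\frac3{16}\int_\R\tr V(x)^2\dd x
\label{eq:LW}
\end{align}
also holds for Hermitian matrix-valued potentials. The corresponding trace formulae on the semi-axis \cite{BF,DU,Weder} need a smooth potential and contain an integral without a definite sign.

We first consider the scalar operator $H=-\DD{x}+V$ on $L^2(\R_+)$ with the Robin boundary condition $\varphi'(0)=\sigma_0\varphi(0)$, $\sigma_0\in\R$. Let $\varphi_j$ be the normalised eigenfunction of the negative eigenvalue $\lambda_j$ and put
\begin{align*}
\sigma_j=\sigma_{j-1}+|\varphi_j(0)|^2\,,\qquad \sigma_\infty=\sigma_0+\sum_{j\ge1}|\varphi_j(0)|^2\,.
\end{align*}
All lists of eigenvalues may be empty, finite or infinite.

\begin{theorem}\label{th:main}
For every real-valued $V\in L^2(\R_+)$ the number $\sigma_\infty$ is finite and
\begin{align}
\sum_{j\ge1}|\lambda_j|^{\frac32}+\frac14\big((\sigma_\infty)_+^3-\sigma_0^3\big)
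\le\frac3{16}\int_0^\infty V(x)^2\dd x+\frac34\sum_{j\ge1}|\lambda_j|(\sigma_j-\sigma_{j-1})\,.
\label{eq:main}
\end{align}
Conversely, let $\lambda_1<\lambda_2<\dots<0$ and $\sigma_0<\sigma_1<\dots$ be given with $\sum_j|\lambda_j|^{3/2}<\infty$ and $\sup_j\sigma_j<\infty$. Then there is exactly one $V\in L^2(\R_+)$ which has these data and gives equality in \eqref{eq:main}.
\end{theorem}

The Dirichlet problem has an equally complete answer.

\begin{theorem}\label{th:Dir}
For every real-valued $V\in L^2(\R_+)$ the operator with boundary condition $\varphi(0)=0$ satisfies
\begin{align}
\sum_{j\ge1}|\lambda_j|^{\frac32}+\frac34\sum_{j\ge1}|\varphi_j'(0)|^2\le\frac3{16}\int_0^\infty V(x)^2\dd x\,.
\label{eq:Dir}
\end{align}
For any values $\lambda_1<\lambda_2<\dots<0$ and $|\varphi_j'(0)|>0$ with finite left-hand side, exactly one $V\in L^2(\R_+)$ has these data and gives equality.
\end{theorem}

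The closest earlier result is the following theorem of Schimmer, which in turn improved on a bound of Exner, Laptev and Usman \cite{ELU}.

\begin{theorem}[\cite{Sch}]\label{th:Sch}
Let $V\in L^1(\R_+)\cap L^2(\R_+)$. Then \eqref{eq:Dir} holds, and \eqref{eq:main} holds with $\sigma_\infty^3$ in place of $(\sigma_\infty)_+^3$.
\end{theorem}

Whether the assumption $V\in L^1(\R_+)$ can be dropped was left open in \cite{Sch}. Theorems \ref{th:main} and \ref{th:Dir} show that it can. They also give a strictly stronger bound whenever $\sigma_\infty<0$, and show that no further improvement in terms of the same data is possible.

Both theorems come from an identity, which we state for systems. Let $V$ take values in the Hermitian $n\times n$ matrices, with $\|V\|^2=\int_0^\infty\tr V^2\dd x<\infty$. Every self-adjoint boundary condition can be written as
\begin{align*}
Q\varphi(0)=0\,,\qquad P\varphi'(0)=S\varphi(0)\,,
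\end{align*}
where $P$ is an orthogonal projection, $Q=I-P$ and $S=PSP$ is Hermitian \cite{Ku}. We keep $P$ fixed. The operator $H$ is defined by the form $\int_0^\infty(|u'|^2+u^*Vu)\dd x+u(0)^*Su(0)$ on $\{u\in H^1:Qu(0)=0\}$. Its negative spectrum is discrete. We count eigenvalues with multiplicity and choose the $\varphi_j$ orthonormal.

Let $\Phi(x,z)$ solve $-\Phi''+V\Phi=z\Phi$ with $\Phi(0,z)=P$ and $\Phi'(0,z)=S+Q$. The spectral measure is the locally finite, non-negative matrix measure $\rho$ for which $f(H)$ has the kernel $\int f(E)\Phi(x,E)\dd\rho(E)\Phi(y,E)^*$ for $f\in C_c(\R)$. On $(-\infty,0)$ it equals
\begin{align}
\sum_{j\ge1}v_jv_j^*\,\delta_{\lambda_j}
\label{eq:neg}
\end{align}
with $v_j=\varphi_j(0)+Q\varphi_j'(0)$.

Put $\mathrm{d}\mu=\pi^{-1}\sqrt{E_+}\dd E$. If $\eta=h\mu+\eta_s$ is the Lebesgue decomposition of a locally finite, non-negative matrix measure on $\R$, its relative entropy is
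\begin{align*}
\Ent(\eta)=\int(\tr h-n-\log\det h)\dd\mu+\tr\eta_s(\R)\,.
\end{align*}
The integrand is non-negative, and $\Ent(\eta)=0$ only for $\eta=I\mu$. Finally, for a matrix $T=PTP\ge0$ we define
\begin{align*}
A(E)=(E_+P+T^2+Q)^{\frac12}\,,\qquad c_T(S)=\tr\Big(\frac13S^3-T^2S+\frac23T^3\Big)\,.
\end{align*}
The measure $\rho_T=A^{-2}\mu$ is the spectral measure for $V=0$ and $S=T$.

\begin{theorem}\label{th:trace}
Fix any $T=PTP\ge0$.

\textup{(i)} For all $V\in L^2$ and all $S$ the identity
\begin{align}
\frac43\sum_{j\ge1}|\lambda_j|^{\frac32}+\Ent(A\rho A)=\frac14\|V\|^2+\sum_{j\ge1}|\lambda_j||\varphi_j(0)|^2+c_T(S)
\label{eq:trace}
\end{align}
holds, and all its terms are finite.

\textup{(ii)} A locally finite, non-negative matrix measure $\rho$ is the spectral measure of a pair $(V,S)$ with $V\in L^2$ if and only if $\Ent(A\rho A)<\infty$ and $\rho$ has the form \eqref{eq:neg} on $(-\infty,0)$ with $\sum_j|\lambda_j|^{3/2}<\infty$. The pair is unique, and
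\begin{align}
S=T-\int_\R P\dd(\rho-\rho_T)P\,.
\label{eq:S}
\end{align}
\end{theorem}

\begin{remark}
In the scalar Dirichlet case, with $\rho=h\mu+\rho_s$, the identity reads
\begin{align*}
\sum_{j\ge1}|\lambda_j|^{\frac32}+\frac34\rho_s(\R)+\frac34\int(h-1-\log h)\dd\mu=\frac3{16}\int_0^\infty V(x)^2\dd x\,.
\end{align*}
The boundary terms in \eqref{eq:Dir} are the part of $\rho_s$ on the negative axis. The inequality $h-1-\log h\ge0$ takes the place of the bound on the transmission coefficient that is used on the whole line.
\end{remark}

Theorem \ref{th:trace} is close in spirit to the work of Killip and Simon \cite{KS2}, which followed that of Deift and Killip \cite{DK}. In the scalar Dirichlet case they characterised the spectral measures of $L^2$ potentials, using a maximal function condition and a quasi-Szeg\H{o} condition in place of our entropy condition. Their sum rule is the one for the whole line, applied to $V$ extended by zero. It therefore contains the eigenvalues of a different operator, as well as the real part of the Weyl function. In contrast, \eqref{eq:trace} contains only $\rho$.

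For Jacobi matrices, sum rules with a relative entropy go back to \cite{KS1}, with matrix versions in \cite{DKS,GNR}. From \cite{KS1} we take the strategy of proving an identity through two inequalities, one of which comes from semicontinuity. The other one follows here from a comparison with the truncated potential, based on Lemma \ref{lem:limits}. The double commutation method \cite{Ge,GT} was used in \cite{Sch} to remove eigenvalues, and the assumption $V\in L^1(\R_+)$ served there to control the eigenfunctions at infinity. We use the method only to insert eigenvalues and need no such asymptotics.

Section \ref{sec:tools} collects these tools and Section \ref{sec:proof} contains the proofs. In Section \ref{sec:comp} we derive the optimal bound in terms of the eigenvalues alone and treat other exponents. Only Theorem \ref{th:gamma}, for $\frac12<\gamma<\frac32$, relies on the preprints \cite{RS,OAI}.

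\section{The Weyl function and the double commutation method}\label{sec:tools}

We write $|\cdot|$ for the Hilbert--Schmidt norm of a matrix and identify scalars with multiples of $I$. Vague convergence of measures means convergence against $C_c(\R)$. For $a>0$ we put $V_a=V1_{[0,a]}$, and objects that belong to the pair $(V_a,S)$ carry the index $a$.

\subsection{The Weyl function}
We recall some standard Weyl--Titchmarsh theory. For $z\notin\sigma(H)$ let $\Psi(\cdot,z)$ be the square-integrable matrix solution with $(S+Q)\Psi(0,z)-P\Psi'(0,z)=I$. The Weyl function $M(z)=P\Psi(0,z)+Q\Psi'(0,z)$ satisfies
\begin{align}
M(z)-M(z')=\int\Big(\frac1{E-z}-\frac1{E-z'}\Big)\dd\rho(E)\,.
\label{eq:Herglotz}
\end{align}
The resolvent has the kernel $\Phi(x,z)\Psi(y,\bar z)^*$ for $x\le y$. Since the domain of $H$ lies in $H^2$, the eigenfunction expansion of a difference of two resolvents may be differentiated once in each variable. Hence, for fixed $x>0$ and real $z,z'$ below the spectrum, \eqref{eq:Herglotz} remains true with $(M,\mathrm{d}\rho)$ replaced by
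\begin{align}
(\Phi\Psi^*,\,\Phi\dd\rho\,\Phi^*)\qquad\text{or}\qquad(\Phi'\Psi'^*,\,\Phi'\dd\rho\,\Phi'^*)\,.
\label{eq:pairs}
\end{align}

\begin{lemma}\label{lem:q}
For $t>0$ with $t^{3/2}\ge2\|V\|$ there is a Hermitian solution $q=q(\cdot,t)\in L^2\cap L^\infty$ of
\begin{align}
V=2tq+q^2-q'
\label{eq:Riccati}
\end{align}
such that the $L^2$ solutions at energy $-t^2$ are the solutions of $y'=-(t+q)y$. The function $q_a$ vanishes on $[a,\infty)$. For fixed $a>0$ and $t\to\infty$,
\begin{gather*}
\|q\|_\infty=o(t^{-\frac12})\,,\qquad\|2tq-V\|\to0\,,\qquad|q(0)-q_a(0)|\le t\e^{-ta}\,,\\
\Phi'(a,-t^2)\Phi(a,-t^2)^{-1}=t+O(t^{-\frac12})\,.
\end{gather*}
\end{lemma}

\begin{proof}
The operator $Kf(x)=\int_0^\infty\e^{-2ts}f(x+s)\dd s$ has norm at most $(2t)^{-1}$ on $L^2$ and on $L^\infty$, and $\|Kf\|_\infty\le\frac12t^{-1/2}\|f\|$. Thus $q\mapsto K(V-q^2)$ maps the Hermitian functions with $\|q\|_\infty\le t^{-1/2}\|V\|\le t/2$ to themselves, with Lipschitz constant at most $\frac12$. Iterating from $q=0$ gives a fixed point. It solves \eqref{eq:Riccati}, satisfies $\|q\|\le\|V\|/t$, and vanishes to the right of the support of $V$.

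Approximating $V$ in $L^2$ by bounded functions shows that $\|KV\|_\infty=o(t^{-1/2})$, while $\|Kq^2\|_\infty=O(t^{-2})$. Moreover $2tKV\to V$ in $L^2$ and $\|2tKq^2\|\le\|q\|_\infty\|q\|\to0$. This proves the first two limits. On $[0,a]$ the difference $d=q-q_a$ satisfies $d'=2td+qd+dq_a$. Hence $(|d|^2)'\ge2t|d|^2$, which gives the third estimate.

The same contraction argument solves $p(x)=\int_0^x\e^{-2t(x-y)}(V-p^2)(y)\dd y$ with $\|p\|_\infty\le t^{-1/2}\|V\|$. Define $\psi$ and $\chi$ by $\psi'=-(t+q)\psi$, $\chi'=(t+p)\chi$ and $\psi(0)=\chi(0)=I$. Both solve the Schr\"odinger equation at energy $-t^2$, and $\psi(x)$ and $\chi(x)^{-1}$ are $O(\e^{-tx/2})$. So the columns of $\psi$ span the $L^2$ solutions. Writing $\Phi=\chi\alpha+\psi\beta$ with constant matrices $\alpha,\beta$, we find
\begin{align*}
(2t+q(0))\alpha=(I+O(t^{-1}))(tP+Q)\,,\qquad(2t+q(0))\beta=O(1)(tP+Q)\,.
\end{align*}
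Therefore $\beta\alpha^{-1}$ is bounded and $\Phi'\Phi^{-1}=t+p(a)+O(t\e^{-ta})$ at $x=a$.
\end{proof}

Let $q_0=q(0,t)$ and $X=S+Pq_0P$. If $t$ exceeds a threshold that depends only on bounds for $\|V\|$ and $|S|$, then $t+X>0$, and so $-t^2$ is not an eigenvalue. With $Y=(t+X)^{-1}P$ the relation $\Psi'(0)=-(t+q_0)\Psi(0)$ gives
\begin{align}
M(-t^2)=(P-Qq_0P)Y(P-Pq_0Q)-tQ-Qq_0Q\,.
\label{eq:M}
\end{align}
In particular $PMP=Y\to0$ as $t\to\infty$. By \eqref{eq:Herglotz} and monotone convergence,
\begin{align}
\int\frac{P\dd\rho(E)P}{E+t^2}=Y=t^{-1}P-t^{-2}S+o(t^{-2})\,.
\label{eq:Y}
\end{align}

\begin{lemma}\label{lem:cont}
The measure $\rho$ determines $(V,S)$. If $V^{(l)}\to V$ weakly in $L^2$ and $S^{(l)}\to S$, then the spectral measures converge vaguely and their supports have a common lower bound.
\end{lemma}

\begin{proof}
By \eqref{eq:M} we have $M(-t^2)+tQ\to0$, so $\rho$ determines $M$. By \eqref{eq:Y} it determines $S$. Together they determine $\Psi'(0,z)\Psi(0,z)^{-1}$ for non-real $z$. This function determines $V$ by the Borg--Marchenko theorem, whose matrix version is proved in \cite{GS}.

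For the second claim note that the thresholds for $t$ can be chosen independently of $l$. Each iterate in the proof of Lemma \ref{lem:q} converges pointwise as $l\to\infty$, by weak and dominated convergence. The iteration itself converges uniformly in $l$. Hence $q^{(l)}(0,t)\to q(0,t)$, and $M^{(l)}(-t^2)\to M(-t^2)$ for all large $t$ by \eqref{eq:M}. The claim follows from \eqref{eq:Herglotz} and the continuity theorem for Stieltjes transforms.
\end{proof}

\subsection{The entropy}
The next lemma is a version of the variational principle used in \cite{KS1}.

\begin{lemma}\label{lem:lsc}
The functional $\Ent$ is lower semicontinuous under vague convergence.
\end{lemma}

\begin{proof}
It suffices to show that $\Ent(\eta)$ is the supremum of
\begin{align*}
\int\tr\big((I-F)\dd\eta\big)+\int\log\det F\dd\mu
\end{align*}
over all continuous, positive definite $F$ that equal $I$ outside a compact set. Each such expression is at most $\Ent(\eta)$, because $\tr(Fh)-n-\log\det(Fh)\ge0$.

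Approximation in $L^1(\mu+\tr\eta)$ allows us to use Borel functions with $\varepsilon\le F\le\varepsilon^{-1}$ as well. On $[-\varepsilon^{-1},\varepsilon^{-1}]$ take $F=\varepsilon$ on a $\mu$-null set carrying $\eta_s$. On the rest of this interval let $F$ be $h^{-1}$ with its eigenvalues truncated to $[\varepsilon,\varepsilon^{-1}]$. The resulting integrands are non-negative and increase to those of $\Ent(\eta)$ as $\varepsilon\downarrow0$.
\end{proof}

\subsection{The double commutation method}
The following transformation is classical, see \cite{Ge,GT} and, for systems, \cite{AW2}. We need to know that it preserves $L^2$ at every real energy. The identity \eqref{eq:total} is a matrix version of one used in \cite{Sch}.

\begin{lemma}\label{lem:double}
Let $V\in L^2$, $\lambda\in\R$ and $v\in\C^n$. Put
\begin{align*}
u=\Phi(\cdot,\lambda)v\,,\qquad\Gamma(x)=1+\int_0^x|u(y)|^2\dd y\,,\qquad G=\frac{uu^*}{\Gamma}\,.
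\end{align*}
Then $\wt V=V-2G'$ belongs to $L^2$. With $\wt S=S-Pvv^*P$, the pair $(\wt V,\wt S)$ has the spectral measure $\rho+vv^*\delta_\lambda$.
\end{lemma}

\begin{proof}
The Wronskian $u^*u'-u'^*u$ vanishes, so $\alpha=|u|^2/\Gamma$, $\beta=u^*u'/\Gamma$ and $\zeta=|u'|^2/\Gamma$ are real. On an interval $J$ of length one, the equation and interpolation give
\begin{align*}
\|u''\|_{L^2(J)}\le(\|V\|+|\lambda|)\|u\|_{L^\infty(J)}\le\tfrac12\|u''\|_{L^2(J)}+C\|u\|_{L^2(J)}\,.
\end{align*}
Thus $|u(x)|^2+|u'(x)|^2\le C\int_{x-1}^x|u|^2\dd y$ for $x\ge1$, and $\alpha,\beta,\zeta$ are bounded. We compute
\begin{gather*}
\alpha'=2\beta-\alpha^2\,,\qquad\beta'=\zeta-\lambda\alpha-\alpha\beta+u^*Vu/\Gamma\,,\\
\zeta'=-2\lambda\beta-\alpha\zeta+2\re(u'^*Vu)/\Gamma\,,\\
\tr(G')^2=2\beta^2+2\alpha\zeta-4\alpha^2\beta+\alpha^4\,,\qquad\tr VG'=\big(2\re(u'^*Vu)-\alpha u^*Vu\big)/\Gamma\,.
\end{gather*}
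These formulae combine to
\begin{align}
\frac14\tr(\wt V^2-V^2)=\tr\big((G')^2-VG'\big)=\Big(\alpha\beta-\zeta-\lambda\alpha-\frac13\alpha^3\Big)'\,.
\label{eq:total}
\end{align}
Integration shows that $\wt V\in L^2$.

The function $\wt u=u/\Gamma$ satisfies $\wt u''=(\wt V-\lambda)\wt u$, and $G'=\wt u'u^*+\wt uu'^*$. For non-real $z$ let $\Omega=(u^*\Psi'-u'^*\Psi)/(\lambda-z)$, so that $\Omega'=u^*\Psi$. It follows that $\wt\Psi=\Psi-\wt u\,\Omega$ solves $\wt\Psi''=(\wt V-z)\wt\Psi$. This solution is square-integrable, since $|\wt\Psi|\le C(|\Psi|+|\Psi'|)$. As $\Omega(0)=-v^*/(\lambda-z)$, its boundary values are
\begin{align*}
\wt\Psi(0)=\Psi(0)+\frac{Pvv^*}{\lambda-z}\,,\qquad\wt\Psi'(0)=\Psi'(0)-Pvv^*P\Psi(0)+\frac{(\wt S+Q)vv^*}{\lambda-z}\,.
\end{align*}
Hence $(\wt S+Q)\wt\Psi(0)-P\wt\Psi'(0)=I$, and the new Weyl function is $M(z)+vv^*/(\lambda-z)$.
\end{proof}

\section{The proofs of Theorems \ref{th:main}, \ref{th:Dir} and \ref{th:trace}}\label{sec:proof}

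From now on $\kappa_j=|\lambda_j|^{1/2}$, with $\kappa_j=0$ if there are fewer than $j$ negative eigenvalues.

\subsection{Two regularised integrals}
Fix $a>0$ and define
\begin{align*}
J(k)&=\e^{\ii ka}\big(\Phi'(a,k^2)-\ii k\Phi(a,k^2)\big)\,,\qquad D(k)=\frac{\det J(k)}{\det(T+Q-\ii kP)}\,,\\
B_a(E)&=\Phi'(a,E)^*\Phi'(a,E)+E\,\Phi(a,E)^*\Phi(a,E)\,.
\end{align*}
The entire function $J$ is the Jost matrix of $H_a$. We use the following standard facts for compactly supported potentials (see \cite{AW,AW2}, and \cite{Ca} for the scalar form of the last one).
\begin{itemize}
\item $D(k)\to1$ as $|k|\to\infty$ in the closed upper half-plane.
\item The non-zero zeros of $\det J$ in that half-plane are the finitely many points $\ii\kappa_{j,a}\ne0$, and their orders are the multiplicities of the eigenvalues.
\item $J(k)^*J(k)=B_a(k^2)$ for real $k$, and $\rho_a=B_a^{-1}\mu$ on $[0,\infty)$.
\end{itemize}
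Thus $A\rho_aA=h_a\mu$ on $[0,\infty)$, where $h_a=AB_a^{-1}A$ and $\log\det h_a(k^2)=-2\log|D(k)|$.

We regularise integrals with the weight
\begin{align*}
\omega_t(E)=\frac{4t^4}{(E+t^2)(E+4t^2)}\,.
\end{align*}
As $t\to\infty$ it tends to $1$ locally uniformly, and it increases to $1$ on $[0,\infty)$. We also introduce the signed measure $\mathrm{d}\nu=\tr\big((EP+T^2+Q)\dd\rho\big)$ and the number
\begin{align*}
\Lambda_a=\frac14\|V_a\|^2+c_T(S)-\frac43\sum_j\kappa_{j,a}^3\,.
\end{align*}
In the next lemma $\rho$ and $\nu$ belong to $V$ itself, not to $V_a$.

\begin{lemma}\label{lem:limits}
For $V\in L^2$ and $a>0$,
\begin{align}
\lim_{t\to\infty}\Big(\int\omega_t\dd\nu-\int\omega_t\,(n+\log\det h_a)\dd\mu\Big)&=\Lambda_a\,,
\label{eq:lim1}\\
\lim_{t\to\infty}\Big(\int\omega_t\tr(B_a\dd\rho)-n\int\omega_t\dd\mu\Big)&=0\,.
\label{eq:lim2}
\end{align}
\end{lemma}

\begin{proof}
For a function $f$ of $t$ put $\Delta[f]=\frac43t^2(f(t)-f(2t))$. Then
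\begin{align*}
\omega_t=\Delta\Big[\frac1{E+t^2}\Big]\,,\qquad E\omega_t=\Delta\Big[\frac{-t^2}{E+t^2}\Big]\,,\qquad\int\omega_t\dd\mu=\Delta[-t]\,.
\end{align*}
If $f(t)=c+c't^{-2}+o(t^{-2})$, then $\Delta[f]\to c'$.

For large $t$ the Poisson--Jensen formula gives
\begin{align*}
\frac{2t}{\pi}\int_0^\infty\frac{\log|D(k)|}{k^2+t^2}\dd k=\log|D(\ii t)|+\sum_j\log\frac{t+\kappa_{j,a}}{t-\kappa_{j,a}}\,.
\end{align*}
A zero or pole of $D$ at $k=0$ does not affect this formula. We combine it with $\mathrm{d}\mu=\frac2\pi k^2\dd k$, \eqref{eq:Herglotz} and \eqref{eq:Y}. The expression in \eqref{eq:lim1} then equals $\Delta[f]$ with
\begin{align*}
f(t)=\tr\big((T^2-t^2)Y\big)+\tr QM(-t^2)+nt-2t\log|D(\ii t)|-2t\sum_j\log\frac{t+\kappa_{j,a}}{t-\kappa_{j,a}}\,.
\end{align*}
Since $q_0=o(t^{-1/2})$ and $Y=O(t^{-1})$, formula \eqref{eq:M} yields
\begin{align*}
\tr QM(-t^2)&=-t\tr Q-\tr Qq_0+o(t^{-2})\,,\\
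\tr\big((T^2-t^2)Y\big)&=-t\tr P+\tr\Big(X+\frac{T^2-X^2}{t}+\frac{X^3-T^2X}{t^2}\Big)+O(t^{-3})\,.
\end{align*}

To expand $D(\ii t)$, let $y$ solve $y'=-(t+q_a)y$ with $y(a)=\e^{-ta}I$. By Liouville's formula $\det y(0)=\exp\int_0^a\tr q_a\dd x$. The Wronskian $y^*\Phi'-y'^*\Phi$ is constant on $[0,a]$, so
\begin{align*}
J(\ii t)=y(0)^*\big(S+Q+(t+q_a(0))P\big)\,.
\end{align*}
The second factor is block triangular, and therefore
\begin{align*}
\log|D(\ii t)|=\int_0^a\tr q_a\dd x+\tr\log(I+X_a/t)-\tr\log(I+T/t)\,.
\end{align*}
Integrating \eqref{eq:Riccati} gives $2t\int_0^a\tr q_a\dd x=\int_0^a\tr V\dd x-\|q_a\|^2-\tr q_a(0)$. By Lemma \ref{lem:q} we may replace $q_a(0)$ by $q_0$, and $\|q_a\|^2=\|V_a\|^2/(4t^2)+o(t^{-2})$. Hence
\begin{align*}
-2t\log|D(\ii t)|={}&-\int_0^a\tr V\dd x+\frac{\|V_a\|^2}{4t^2}+\tr q_0\\
&+\tr\Big(2(T-X)+\frac{X^2-T^2}{t}+\frac{2(T^3-X^3)}{3t^2}\Big)+o(t^{-2})\,.
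\end{align*}
Finally, $2t\log\frac{t+\kappa}{t-\kappa}=4\kappa+\frac43\kappa^3t^{-2}+O(t^{-4})$.

We add these expansions. The terms with a factor $t$ or $t^{-1}$ cancel. So do the terms in $q_0$ of order zero, because $\tr X=\tr S+\tr Pq_0$. As $c_T(X)\to c_T(S)$, we are left with $f(t)=c+\Lambda_at^{-2}+o(t^{-2})$. This proves \eqref{eq:lim1}.

For \eqref{eq:lim2} we evaluate all solutions at $x=a$ and $z=-t^2$. Write $\Phi'\Phi^{-1}=t+p$ and $\Psi'\Psi^{-1}=-(t+q)$. By Lemma \ref{lem:q}, $p=O(t^{-1/2})$ and $q=o(t^{-1/2})$. The relation $\Psi^*\Phi'-\Psi'^*\Phi=I$ gives
\begin{align*}
g:=\Phi\Psi^*=(2t+p+q)^{-1}\,,\qquad\Phi'\Psi'^*=-(t+p)g(t+q)\,.
\end{align*}
Since $g\to0$, we have $g=\int(E+t^2)^{-1}\Phi\dd\rho\,\Phi^*$, as in \eqref{eq:Y}. By \eqref{eq:pairs} the expression in \eqref{eq:lim2} is therefore
\begin{align*}
\Delta\big[\tr(\Phi'\Psi'^*-t^2g)+nt\big]=\Delta\big[-\tr(gqp)\big]\,.
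\end{align*}
It tends to zero because $gqp=o(t^{-2})$.
\end{proof}

\subsection{The proof of Theorem \ref{th:trace} (i)}
The measure $\rho$ is locally finite and its support is bounded below, so $\sum_j|v_j|^2<\infty$. Let $\Lambda$ be defined like $\Lambda_a$ with $V$ in place of $V_a$, and put
\begin{align*}
\mathcal F(\rho)=\Ent(A\rho A)-\int E_-\tr(P\dd\rho)=\Ent\big(1_{[0,\infty)}A\rho A\big)+\nu((-\infty,0))\,.
\end{align*}
We have to show that $\mathcal F(\rho)=\Lambda$. If we apply \eqref{eq:lim1} to the potential $V_a$ and use monotone convergence, we obtain $\mathcal F(\rho_a)=\Lambda_a$.

We first show that $\Lambda$ is finite and that $\Lambda_a\to\Lambda$ as $a\to\infty$. The forms converge in norm on $H^1$, so $\kappa_{j,a}\to\kappa_j$ for each $j$. For $b\le a\le\infty$ the form of $2H_a$ is the sum of two forms. One belongs to the pair $(2V_b,2S)$ and has a finite number $N$ of negative eigenvalues, independent of $a$. The other is a restriction of the Neumann form with potential $2(V_a-V_b)$. The min--max principle and \eqref{eq:LW}, applied to the even extension of this potential, give
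\begin{align*}
\sum_{j>N}\kappa_{j,a}^3\le2^{-\frac32}\cdot\frac3{16}\cdot8\int_b^\infty\tr V^2\dd x\,.
\end{align*}
The tails of the sums are thus uniformly small, and the claim follows.

By Lemma \ref{lem:cont} the measures $\rho_a$ converge vaguely to $\rho$, with a common lower bound on their supports. Lemma \ref{lem:lsc} now gives
\begin{align*}
\mathcal F(\rho)\le\liminf_{a\to\infty}\mathcal F(\rho_a)=\Lambda\,.
\end{align*}

For the opposite inequality let $h$ be the density of $A\rho A$ with respect to $\mu$. We apply $\tr Z-n-\log\det Z\ge0$ to $Z=h_a^{-1/2}hh_a^{-1/2}$. Since $B_a\ge0$ on $[0,\infty)$, we have $\tr Z\dd\mu\le\tr(B_a\dd\rho)$ there. Hence, as measures on $[0,\infty)$,
\begin{align*}
\mathrm{d}\nu-(n+\log\det h)\dd\mu\ge\big(\mathrm{d}\nu-(n+\log\det h_a)\dd\mu\big)-\big(\tr(B_a\dd\rho)-n\dd\mu\big)\,.
\end{align*}
The left-hand side is a non-negative measure of total mass $\Ent(1_{[0,\infty)}A\rho A)$. We integrate against $\omega_t\le1$ over $[0,\infty)$ and let $t\to\infty$. Lemma \ref{lem:limits} yields
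\begin{align}
\mathcal F(\rho)\ge\Lambda_a+\int_{(-\infty,0)}\tr(B_a\dd\rho)=\Lambda_a+\sum_j\big(|\varphi_j'(a)|^2-\kappa_j^2|\varphi_j(a)|^2\big)\,.
\label{eq:lower}
\end{align}

On the span of the $\varphi_j$ the form of $H$ is non-positive. This implies $\|u'\|\le C\|u\|$ and thus $\|u\|_\infty\le C\|u\|$ on that span. Consequently $\sum_j|\varphi_j(a)|^2$ is bounded uniformly in $a$. Since $\kappa_j\to0$ and each $\varphi_j$ vanishes at infinity, $\sum_j\kappa_j^2|\varphi_j(a)|^2\to0$ as $a\to\infty$. Now \eqref{eq:lower} gives $\mathcal F(\rho)\ge\Lambda$. \qed

\subsection{The proof of Theorem \ref{th:trace} (ii)}
Necessity follows from (i) and uniqueness from Lemma \ref{lem:cont}. For $y>0$ and $E\ge1$ we have the elementary inequality
\begin{align*}
\frac{|y-1|}{E}\le4(y-1-\log y)+\frac1{E^2}\,.
\end{align*}
We apply it to the eigenvalues of $h$ and use $PA^{-2}P\le E^{-1}$. This shows that the total variation of $P(\rho-\rho_T)P$ is at most
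\begin{align}
C\big(1+\tr\rho((-\infty,1])+\Ent(A\rho A)\big)\,,
\label{eq:TV}
\end{align}
where $C$ depends only on $n$. Subtracting the expansions \eqref{eq:Y} for $\rho$ and $\rho_T$, and using dominated convergence, gives \eqref{eq:S}.

Call a measure \emph{realisable} if it is the spectral measure of a pair with $V\in L^2$. Sufficiency rests on the following observation. Let realisable measures $\rho^{(l)}$ converge vaguely to $\rho$, and suppose that $\Ent(A\rho^{(l)}A)$ and the sums $\sum_j|\lambda_j^{(l)}|^{3/2}$ are bounded. Then $\rho$ is realisable. Indeed, the $S^{(l)}$ are bounded by \eqref{eq:S} and \eqref{eq:TV}, and then the $V^{(l)}$ are bounded in $L^2$ by \eqref{eq:trace}. It remains to apply Lemma \ref{lem:cont} to a weakly convergent subsequence.

For $\tau>0$ consider the pair $V=2(x+\tau^{-1})^{-2}Q$, $S=\tau P$. On the range of $Q$ the decaying solution is $\e^{\ii kx}\big(1+\ii k^{-1}(x+\tau^{-1})^{-1}\big)$, so
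\begin{align*}
M(k^2)=\frac{P}{\tau-\ii k}+\Big(\ii k-\frac{\tau^2}{\tau-\ii k}\Big)Q\,.
\end{align*}
The spectral measure of this pair is therefore $\rho^\tau=A^{-1}h^\tau A^{-1}\mu$ with $h^\tau=(E+T^2)/(E+\tau^2)$, and $\Ent(h^\tau\mu)<\infty$.

Let $\eta\ge0$ be a finite, compactly supported measure which has the form \eqref{eq:neg} on $(-\infty,0)$, with $\sum_j|\lambda_j|^{3/2}<\infty$. We claim that $\rho^\tau+\eta$ is realisable. Approximate $\eta$ by partial sums of \eqref{eq:neg} on $(-\infty,0)$, and on $[0,\infty)$ by finitely many point masses with the same total mass and within a fixed compact set. By Lemma \ref{lem:double} the corresponding approximations of $\rho^\tau+\eta$ are realisable. Their entropies are bounded, so the observation applies.

Now let $\rho$ satisfy the conditions of the theorem. For $l\in\mathbb N$ put $\tau_l^2=l(l+|T|^2)$. Choose $R_l>l$ so large that $(R_l,\infty)$ contributes at most $1$ to $\Ent(h^{\tau_l}\mu)$. Define
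\begin{align*}
\rho^{(l)}=A^{-1}h^{(l)}A^{-1}\mu+1_{(-\infty,l]}\,\rho_s\,,\qquad
h^{(l)}=\begin{cases}\max(h,1/l)&\text{on }(0,l]\,,\\ I&\text{on }(l,R_l]\,,\\ h^{\tau_l}&\text{on }(R_l,\infty)\,,\end{cases}
\end{align*}
where the maximum is taken by the spectral theorem. We have $h^{\tau_l}\le1/l$ on $(0,l]$ and $h^{\tau_l}\le I$ everywhere. Thus $\rho^{(l)}-\rho^{\tau_l}$ is non-negative and compactly supported, and $\rho^{(l)}$ is realisable by the previous paragraph. Moreover $\Ent(A\rho^{(l)}A)\le\Ent(A\rho A)+1$, and $0\le\rho^{(l)}-\rho\le\rho_T/l$ on $(-\infty,l]$. A second application of the observation shows that $\rho$ is realisable. \qed

\subsection{The proofs of Theorem \ref{th:main} and Theorem \ref{th:Dir}}
The two theorems are the cases $n=1$, $P=1$ and $n=1$, $P=0$ of the following result.

\begin{theorem}\label{th:matrix}
Let $V\in L^2$. Then $\sum_j|v_j|^2<\infty$, and with $\Sigma=S+\sum_jPv_jv_j^*P$ we have
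\begin{align}
\sum_j\kappa_j^3+\frac14\tr(\Sigma_+^3-S^3)+\frac34\sum_j|Qv_j|^2\le\frac3{16}\|V\|^2+\frac34\sum_j\kappa_j^2|Pv_j|^2\,.
\label{eq:matrix}
\end{align}
Conversely, let $S$, numbers $\lambda_j<0$ and vectors $v_j$ be given with $\sum_j(|\lambda_j|^{3/2}+|v_j|^2)<\infty$. Assume that vectors belonging to the same $\lambda_j$ are linearly independent. Then there is exactly one $V\in L^2$ for which $\rho$ equals \eqref{eq:neg} on $(-\infty,0)$ and \eqref{eq:matrix} is an equality. Its spectral measure is
\begin{align}
\rho=\rho_{\Sigma_+}+\Sigma_-\delta_0+\sum_jv_jv_j^*\,\delta_{\lambda_j}\,.
\label{eq:opt}
\end{align}
\end{theorem}

\begin{proof}
We use \eqref{eq:trace} with $T=\Sigma_+$. The negative axis contributes $\tr T^2(\Sigma-S)+\sum_j|Qv_j|^2$ to $\Ent(A\rho A)$, and
\begin{align*}
\tr T^2(\Sigma-S)-c_T(S)=\frac13\tr(\Sigma_+^3-S^3)\,.
\end{align*}
The right-hand side of \eqref{eq:matrix} therefore exceeds the left-hand side by exactly $\frac34\Ent(1_{[0,\infty)}A\rho A)\ge0$.

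Equality holds if and only if $\rho=\rho_T+C\delta_0$ on $[0,\infty)$, where $C\ge0$ and $A(0)CA(0)=0$. In that case $C=PCP$, and \eqref{eq:S} gives $C=T-\Sigma=\Sigma_-$. So $\rho$ is given by \eqref{eq:opt}, and $V$ is unique by Lemma \ref{lem:cont}.

For given data, the measure \eqref{eq:opt} is realisable by Theorem \ref{th:trace} (ii). By \eqref{eq:S} its boundary matrix is $\Sigma_+-\Sigma_--(\Sigma-S)=S$. Since $A(0)\Sigma_-=0$, it gives equality.
\end{proof}

\section{Comparison and simplifications}\label{sec:comp}

\subsection{Comparison to Theorem \ref{th:Sch}}
If $\sigma_\infty<0$, then \eqref{eq:main} improves on Theorem \ref{th:Sch} by $\frac14|\sigma_\infty|^3$, and by \eqref{eq:opt} the optimiser has an eigenvalue at zero. With finitely many negative eigenvalues, the optimiser is obtained from the free operator by finitely many applications of Lemma \ref{lem:double}. The simplest example is $\sigma_0=-1/b<0$ without negative eigenvalues. Here the optimiser is $V(x)=2(x+b)^{-2}$. Both sides of \eqref{eq:main} equal $(4b^3)^{-1}$, whereas Theorem \ref{th:Sch} only states that $0\le(4b^3)^{-1}$.

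In \cite{Sch} the bound is also proved with all sums cut off at $j=N$. This version follows from Theorem \ref{th:main} too. It suffices to subtract from \eqref{eq:main} the equality for the optimiser with data $(\lambda_j)_{j>N}$ and $(\sigma_j)_{j\ge N}$, and to drop the norm of that optimiser.

\subsection{A bound in terms of the eigenvalues alone}
Let $\ell$ be the rank of $P$ and let $s_1\le\dots\le s_\ell$ be the eigenvalues of $S$ on the range of $P$.

\begin{theorem}\label{th:eig}
For every $V\in L^2$,
\begin{align}
\sum_{j\ge1}\kappa_j^3\le\frac3{16}\|V\|^2+\frac14\sum_{i=1}^\ell(\kappa_i-s_i)_+^2(2\kappa_i+s_i)\,.
\label{eq:eig}
\end{align}
Fix any $S$ and any eigenvalues, of multiplicity at most $n$, with $\sum_j\kappa_j^3<\infty$. Then the lower bound for $\|V\|^2$ given by \eqref{eq:eig} is the infimum over all potentials with these eigenvalues.
\end{theorem}

For $P=I$ and $V\le0$, Exner, Laptev and Usman \cite{ELU} proved \eqref{eq:eig} with $(\kappa_1-s_i)^2(2\kappa_1+s_i)$ in every term of the last sum. The function $\kappa\mapsto(\kappa-s)_+^2(2\kappa+s)$ is non-decreasing on $[0,\infty)$, so \eqref{eq:eig} implies their bound. For $n=1$ and $\sigma_0\ge\kappa_1$ the absence of a boundary term was observed in \cite{Sch}.

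\begin{proof}
Let $N_j(s)$ count the eigenvalues of $S+\sum_{i\le j}Pv_iv_i^*P$ on the range of $P$ that are at most $s$. Let $N_\infty$ be the counting function of $\Sigma$. By interlacing, $\xi_j=N_{j-1}-N_j$ takes only the values $0$ and $1$. Moreover
\begin{align*}
\int\xi_j\dd s=|Pv_j|^2\,,\qquad\sum_j\int s^2\xi_j\dd s=\frac13\tr(\Sigma^3-S^3)\,,
\end{align*}
and $\sum_j\xi_j=N_0-N_\infty$ almost everywhere. Therefore
\begin{align*}
\sum_j\kappa_j^2|Pv_j|^2-\frac13\tr(\Sigma_+^3-S^3)=\int_\R\Big(\sum_j(\kappa_j^2-s^2)\xi_j(s)-s_-^2N_\infty(s)\Big)\dd s\,.
\end{align*}
At most $N_0(s)$ of the numbers $\xi_j(s)$ equal $1$. So the integrand is at most $\sum_{i\le N_0(s)}(\kappa_i^2-s^2)$ for $s<0$, and at most $\sum_{i\le N_0(s)}(\kappa_i^2-s^2)_+$ for $s>0$. The integral is thus bounded by
\begin{align*}
\sum_{i=1}^\ell\int_{s_i}^{\max(s_i,\kappa_i)}(\kappa_i^2-s^2)\dd s=\frac13\sum_{i=1}^\ell(\kappa_i-s_i)_+^2(2\kappa_i+s_i)\,,
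\end{align*}
and \eqref{eq:eig} follows from \eqref{eq:matrix}.

Let $e_i$ be orthonormal eigenvectors of $S$ for the $s_i$. The above estimates are equalities if $v_i=(\kappa_i-s_i)_+^{1/2}e_i$ for those $i\le\ell$ with $\kappa_i>0$, and $v_j=0$ otherwise. An arbitrarily small square-summable perturbation of these vectors satisfies the independence condition of Theorem \ref{th:matrix}. The corresponding optimisers approach equality in \eqref{eq:eig}.
\end{proof}

\subsection{Other exponents}
We return to the scalar Robin problem. With $r$ and $b_\gamma$ as in \eqref{eq:L}, now for any $\gamma\ge\frac12$, put
\begin{align*}
\theta_\gamma(s)=\frac1{b_\gamma}\int_{-\infty}^s(1-y^2)_+^r\dd y\,.
\end{align*}
For $r=0$ the integrand is the indicator function of $(-1,1)$.

\begin{theorem}\label{th:gamma}
Let $\gamma\ge\frac12$ and $V\in L^1_{\mathrm{loc}}([0,\infty))$ with $V_-\in L^{\gamma+1/2}(\R_+)$. If $H$ has negative eigenvalues, then
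\begin{align}
\theta_\gamma\Big(\frac{\sigma_0}{|\lambda_1|^{1/2}}\Big)|\lambda_1|^\gamma+\sum_{j\ge2}|\lambda_j|^\gamma\le L_{\gamma,1}\int_0^\infty V(x)_-^{\gamma+\frac12}\dd x\,.
\label{eq:gamma}
\end{align}
For $\gamma\le\frac32$, the function $\theta_\gamma$ cannot be replaced by a continuous function that is larger at some point.
\end{theorem}

For $\sigma_0=0$ and $\gamma\ge\frac32$ this inequality is in \cite{ELU}.

\begin{proof}
With $\kappa=\kappa_1$ the claim is equivalent to
\begin{align}
\sum_{j\ge1}|\lambda_j|^\gamma\le L_{\gamma,1}\int_0^\infty V_-^{1+r}\dd x+\frac1{b_\gamma}\int_{\sigma_0}^\infty(\kappa^2-s^2)_+^r\dd s\,.
\label{eq:gamma2}
\end{align}
If $\sigma_0\le-\kappa$, the first term in \eqref{eq:gamma} vanishes. The claim then follows from \eqref{eq:LT}, since $\lambda_{j+1}$ is at least the $j$th Dirichlet eigenvalue.

Let $\sigma_0>-\kappa$ and $\gamma\le\frac32$. We construct $W\ge0$ and $\chi\in H^1(-\infty,0)$ with $\chi(0)=1$ such that
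\begin{align}
\begin{split}
\int_{-\infty}^0\big(\chi'^2-W\chi^2+\kappa^2\chi^2\big)\dd x&\le\sigma_0\,,\\
L_{\gamma,1}\int_{-\infty}^0W^{1+r}\dd x&=\frac1{b_\gamma}\int_{\sigma_0}^\infty(\kappa^2-s^2)_+^r\dd s\,.
\end{split}
\label{eq:W}
\end{align}
If $\sigma_0\ge\kappa$, take $W=0$ and $\chi=\e^{\kappa x}$. If $|\sigma_0|<\kappa$ and $r=0$, take the same $\chi$ and $W=(\kappa-\sigma_0)\delta_0$. Such a term is admissible in \eqref{eq:LT} for $\gamma=\frac12$ by approximation.

If $|\sigma_0|<\kappa$ and $r>0$, let $F(x)=-\kappa\tanh(\kappa(x-x_0)/r)$, with $x_0$ chosen so that $F(0)=\sigma_0$. Put
\begin{align*}
W=\Big(1+\frac1r\Big)(\kappa^2-F^2)\,,\qquad\chi(x)=\exp\int_0^xF(y)\dd y\,.
\end{align*}
Then $\chi''=(\kappa^2-W)\chi$, which gives equality in the first line of \eqref{eq:W}. The second line follows from \eqref{eq:L} by the substitution $s=F(x)$.

Extend $V$ to $\R$ by $-W$. Extend each $u$ in the span of $\varphi_1,\dots,\varphi_j$ to a function $\wt u$ on $\R$ by $u(0)\chi$. By \eqref{eq:W} the whole-line form of $\wt u$ is at most
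\begin{align*}
\lambda_j\|u\|^2+\lambda_1|u(0)|^2\|\chi\|^2\le\lambda_j\|\wt u\|^2\,.
\end{align*}
So the $j$th eigenvalue on the line is at most $\lambda_j$, and \eqref{eq:LT} gives \eqref{eq:gamma2}.

For $\gamma>\frac32$ we follow Aizenman and Lieb \cite{AL}. We apply \eqref{eq:gamma2} with exponent $\frac32$ to $V+\varepsilon$ and integrate against $\varepsilon^{\gamma-5/2}\dd\varepsilon$ over $(0,\infty)$. The resulting Beta integrals give the semiclassical constant $L_{\gamma,1}$ and the factor $1/b_\gamma$.

It remains to prove optimality for $\gamma\le\frac32$. If $|\sigma_0|<\kappa$ and $r>0$, the potential $V=-W$ on $\R_+$ has the ground state $\chi$ and gives equality. For $r=0$ we approximate $V=-(\kappa+\sigma_0)\delta_0$. If $\sigma_0\ge\kappa$, we translate $-W$, or an approximation of $-2\kappa\delta_0$ when $r=0$, to $+\infty$. If $\sigma_0<-\kappa$, choose $b>0$ with $\kappa\coth(\kappa b)=-\sigma_0$. The positive potential $2\kappa^2\sinh^{-2}(\kappa(x+b))$ then has the lowest eigenvalue $-\kappa^2$, so no positive coefficient is possible.
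\end{proof}

We do not know the optimal coefficient in \eqref{eq:gamma} for $\gamma>\frac32$. Nor do we know an optimal bound involving the numbers $\sigma_j$, $j\ge1$, for any $\gamma\ne\frac32$.

\end{document}
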